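\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{{\bf A}}
\newcommand\LL{\mathcal{L}}
\newcommand\CC{\mathcal{C}}
\newcommand\EE{\mathcal{E}}
\newcommand\amp{\mathfrak{a}}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[Bochner--Riesz means with several Aharonov--Bohm poles]{Bochner--Riesz means for magnetic Schr\"odinger operators with several Aharonov--Bohm poles in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
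Let $\LL_\A$ be the planar magnetic Schr\"odinger operator with $N$ Aharonov--Bohm poles, of arbitrary positions and fluxes. For $1\le p\le\infty$, $p\ne2$, we prove that its Bochner--Riesz means of order $\delta$ are bounded on $L^p$ exactly when $\delta>\max\{0,2|1/2-1/p|-1/2\}$. We also obtain the weak-type endpoint and the maximal estimate. The constants depend on the configuration only through $N$, and this dependence cannot be removed. The main step is to show that the wave operators of $\LL_\A$ are bounded on $L^p$, $1<p<\infty$, uniformly in the positions of the poles.
\end{abstract}
\maketitle

\section{Introduction}

Let $a_1,\dots,a_N\in\R^2$ be distinct, let $\alpha_1,\dots,\alpha_N\in\R$, and consider
\begin{equation}\label{LA}
\LL_\A=-(\nabla+i\A)^2,\qquad \A(x)=\sum_{l=1}^N\alpha_l\frac{(x-a_l)^\perp}{|x-a_l|^2},\qquad x^\perp=(-x_2,x_1).
\end{equation}
We take the Friedrichs extension from $C_c^\infty(\R^2\setminus\{a_1,\dots,a_N\})$. This operator describes a charged particle moving among $N$ infinitely thin solenoids \cite{AB}. Conjugation by a unimodular function changes the fluxes $\alpha_l$ by arbitrary integers, and a pole of flux zero can be deleted. A similar conjugation reduces any sum of $N$ translates of transversal scaling-critical potentials, as in \cite{MYZ}, to \eqref{LA}.

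We are interested in the Bochner--Riesz means and the critical index
\[
S^\delta_\lambda(\LL_\A)=\Big(1-\frac{\LL_\A}{\lambda^2}\Big)_+^\delta,\qquad
\delta_c(p)=\max\Big\{0,2\Big|\frac12-\frac1p\Big|-\frac12\Big\},
\]
where $\delta\ge0$ and $\lambda>0$. For $-\Delta$ and $p\neq2$, these means are bounded on $L^p(\R^2)$ if and only if $\delta>\delta_c(p)$; see Carleson--Sj\"olin \cite{CS} and Fefferman \cite{Fe}. The weak-type bound at $\delta_c(p)$, $p<4/3$, is due to Christ \cite{Ch} and Seeger \cite{Se}, and the maximal bound for $p\ge2$ to Carbery \cite{Ca}.

Miao, Yan and Zhang \cite{MYZ} extended the Carleson--Sj\"olin theorem to $N=1$. Later work treats an additional inverse-square potential \cite{FSWZZ}, negative orders \cite{GZZ} and flat cones \cite{JZZ}. D'Ancona, Gao and Zhang \cite{DGZ} give sharp weighted $L^p$ bounds for the one-pole wave operators, which transfer Euclidean multiplier theorems for $1<p<\infty$. All these works concern one singular point and use separation of variables. For $N\ge2$ there are results on scattering \cite{CF,IT} and on the resolvent at low and high energy \cite{CDY,Y}. Yang and Zhang \cite{YZ} proved Strichartz estimates for a fixed configuration with no three poles collinear. We know of no sharp Bochner--Riesz theorem, and no $L^p$ bound for the wave operators with $p\ne2$, when $N\ge2$.

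Our main theorem needs no assumption on the configuration.

\begin{theorem}\label{thm:BR}
Let $\LL_\A$ be given by \eqref{LA}. The following hold with constants $C$ depending only on $N$, $p$ and $\delta$.
\begin{enumerate}
\item[(i)] Let $1\le p\le\infty$, $p\ne2$. If $\delta>\delta_c(p)$, then $\|S^\delta_\lambda(\LL_\A)f\|_{L^p}\le C\|f\|_{L^p}$ for all $\lambda>0$. If $\delta\le\delta_c(p)$, then no $S_\lambda^\delta(\LL_\A)$ is bounded on $L^p$.
\item[(ii)] If $1\le p<4/3$, then $\|S^{\delta_c(p)}_\lambda(\LL_\A)f\|_{L^{p,\infty}}\le C\|f\|_{L^p}$ for all $\lambda>0$.
\item[(iii)] If $2\le p<\infty$ and $\delta>\delta_c(p)$, then $\|\sup_{\lambda>0}|S^\delta_\lambda(\LL_\A)f|\|_{L^p}\le C\|f\|_{L^p}$.
\end{enumerate}
\end{theorem}

We deduce it from a bound for the wave operators $W_\pm=\text{s-}\lim_{t\to\pm\infty}e^{it\LL_\A}e^{it\Delta}$.

\begin{theorem}\label{thm:W}
Let $\alpha_l\in(0,1)$ and $1<p<\infty$. Then $W_\pm$ are unitary on $L^2$, and
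\[
\|W_\pm\|_{L^p\to L^p}+\|W_\pm^*\|_{L^p\to L^p}\le C(N,p).
\]
Hence the $L^p\to L^q$ norms of $m(\LL_\A)=W_\pm m(-\Delta)W_\pm^*$ and of $m(-\Delta)$ are comparable, for every bounded Borel function $m$ and all $1<p,q<\infty$, with constants depending only on $N,p,q$.
\end{theorem}

The range of $p$ is optimal already for $N=1$ \cite{DGZ}. Theorem \ref{thm:W} also transfers the $L^{p'}\to L^p$ dispersive estimates for $2\le p<\infty$, the Strichartz estimates, and the sharp local smoothing estimate of \cite{GWZ}. It is natural to ask whether the constants can be made independent of $N$ as well. They cannot.

\begin{theorem}\label{thm:N}
Let $1<p<\infty$ and $0<\delta<|1/p-1/2|$. Then the supremum of $\|S_1^\delta(\LL_\A)\|_{L^p\to L^p}$, over all $N$ and all potentials \eqref{LA}, is infinite.
\end{theorem}

Note that $\delta_c(p)<|1/p-1/2|$ for every $p\in(1,\infty)\setminus\{2\}$. We do not determine the growth of the constants in $N$, and we do not compare general multipliers on $L^1$.

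The proof of Theorem \ref{thm:W} rests on the following points.
\begin{itemize}
\item At each dyadic frequency the poles form clusters of bounded size that lie many wavelengths apart. A cluster scatters like one pole, up to a smooth correction.
\item We expand the distorted plane waves in a series over broken lines joining the clusters. Series of this kind go back to \v S\v tov\'\i\v cek \cite{St}. We write ours on a steepest descent contour and estimate it in weighted $L^2$ spaces. A nearly straight passage past a cluster costs a constant, and a sharp turn gains a small factor. Long broken lines must turn often, so the series converges uniformly.
\item As in \cite{MYZ}, geometric and diffracted waves are treated separately. The geometric and once-diffracted waves reduce to singular integrals attached to one pole. All other terms can be estimated in absolute value, by a one-dimensional maximal function combined with a kernel of Hilbert type.
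\end{itemize}

Section \ref{sec:ker} constructs the kernel of $W_-$. Section \ref{sec:main} derives Theorems \ref{thm:W} and \ref{thm:BR} from two propositions, which are proved in Sections \ref{sec:G} and \ref{sec:D}. Section \ref{sec:N} proves Theorem \ref{thm:N}. Two technical lemmas are proved in the appendix.

\section{The kernel of the wave operator}\label{sec:ker}

We identify $\R^2$ with $\C$ and write $\xi=\lambda\omega$, $\omega=e^{i\phi}$, with $1/2\le\lambda\le2$. We assume only that $|\alpha_l|\le1$. The principal argument is denoted by $\Arg$. In estimates, angles are represented in $[-\pi,\pi]$.

A \emph{solution for} a potential $A$ is a solution of $-(\nabla+iA)^2v=\lambda^2v$ away from the poles. Locally it is a Helmholtz solution times a unimodular factor, so unique continuation holds. Put $\nabla_A=\nabla+iA$. We shall use the following criterion:
\begin{equation}\label{dom}
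v\in L^2,\quad v\text{ bounded near the poles},\quad \nabla_A^2v\in L^2\text{ off the poles}\quad\Longrightarrow\quad v\in D(\LL_A).
\end{equation}
Indeed, take logarithmic cutoffs $\varrho\to1$, compactly supported off the poles, with $\|v\nabla\varrho\|_2\to0$. The identity $\|\nabla_A(\varrho v)\|_2^2=-\Re\langle\nabla_A^2v,\varrho^2v\rangle+\|v\nabla\varrho\|_2^2$ places $v$ in the form domain.

\subsection{One pole and one cluster}
Let $\CC$ be the contour $\tau(u)=u+i\arctan(\sinh u)$, $u\in\R$. On it,
\[
\cosh\tau=1+iq(u),\qquad q(u)=\cosh u-\frac1{\cosh u}\ge\cosh u-1\ge\frac{u^2}2,
\]
and $\sinh\tau=\tanh u+i\sinh u$. We write $\tau'=\tau(u')$, regard functions on $\CC$ as functions of $u$, and set $\|v\|_{(s)}=\||u|^sv\|_{L^2(du)}$.

Let $|\beta|\le N$, with fractional part $\{\beta\}$. For $x=re^{i\theta}$ and $\vartheta=\theta-\phi\notin2\pi\Z$, define
\begin{gather*}
F(z)=-\frac{\sin\pi\beta}{\pi}\,\frac{e^{i\{\beta\}z}}{1-e^{iz}},\qquad
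B^0(\theta,\tau;\phi,\tau')=e^{-i\beta\vartheta}F(\vartheta+i\tau-i\tau'),\\
E(x;\phi,\tau')=e^{i\lambda r\cos(\vartheta-i\tau')},\qquad
\Psi^G(x;\phi,\tau')=e^{-i\beta\Arg(-e^{i\vartheta})}E(x;\phi,\tau'),\\
\Psi^D(x;\phi,\tau')=\int_\CC e^{i\lambda r\cosh\tau}B^0(\theta,\tau;\phi,\tau')\,d\tau,\qquad \Psi=\Psi^G+\Psi^D.
\end{gather*}
These functions of $\vartheta$ are $2\pi$-periodic. The complex plane wave $E$ is the exponential of a linear function of $x$, and
\begin{equation}\label{E}
|E(x;\phi,\tau)|\le e^{\lambda r(1-q(u)\cos\vartheta)}.
\end{equation}

\begin{lemma}\label{lem:pole}
Uniformly in $|\beta|\le N$ and $0<|\vartheta|\le\pi$, the following hold.
\begin{enumerate}
\item[(a)] $|\partial_\vartheta^lB^0|\lesssim_l|\vartheta|^{-l}(|\vartheta|+|u-u'|)^{-1}$.
\item[(b)] The operator on $\CC$ with kernel $B^0$ and its transpose are bounded for $\|\cdot\|_{(s)}$, locally uniformly in $|s|<1/2$.
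\item[(c)] $\Psi(\cdot\,;\phi,\tau')$ is a solution for $\beta\nabla\theta$ on $\R^2\setminus\{0\}$. This remains true for complex $\lambda$ with $\Re\lambda>0$.
\end{enumerate}
\end{lemma}

Fix a smooth function $0\le\chi_*\le1$ equal to $1$ on $[0,3/2]$ and to $0$ on $[2,\infty)$. A \emph{cluster of radius} $\rho\ge1$ is a set of at most $N$ poles in $\{|x|\le\rho\}$. Let $\beta$ be its total flux. We give it the potential
\begin{equation}\label{gauge}
A=\sum_l\alpha_l\nabla\arg(x-a_l)-\nabla\psi,\qquad \psi=\big(1-\chi_*(r/\rho)\big)\sum_l\alpha_l\Arg\Big(1-\frac{a_l}x\Big).
\end{equation}
Thus $A=\beta\nabla\theta$ for $r\ge2\rho$, and $\psi\to0$ at infinity.

\begin{lemma}\label{lem:cluster}
There are a neighbourhood $\Omega\subset\{\Re\lambda>1/4\}$ of $[1/2,2]$ and constants $C,R_1$, depending only on $N$ and $\rho$, with the following property. For bounded $g$ supported in $\{r\le4\rho\}$, the equation $-\nabla_A^2w-\lambda^2w=g$ has a solution $w=\mathcal R(\lambda)g$ off the poles such that $|w|\le C\|g\|_\infty$ for $r\le R_1$, and
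\[
w=e^{-i\beta\theta}\int_\CC e^{i\lambda r\cosh\tau}f(\theta+i\tau)\,d\tau\qquad\text{for }r\ge R_1.
\]
Here $f$ is entire and $|f(z)|\le C\|g\|_\infty e^{(R_1/8)\cosh\Im z}$. Both $w$ and $f$ are linear in $g$ and holomorphic in $\lambda\in\Omega$. If $\Im\lambda>0$, then $w=(\LL_A-\lambda^2)^{-1}g$.
\end{lemma}

Let $\chi(x)=\chi_*(r/2\rho)$ and $w(\cdot\,;\phi,\tau')=\mathcal R(\lambda)[\LL_A,\chi]\Psi(\cdot\,;\phi,\tau')$. Then
\begin{equation}\label{local}
(1-\chi)\Psi+w\quad\text{is a solution for }A.
\end{equation}
Put $B^1(\theta,\tau;\phi,\tau')=e^{-i\beta\theta}f(\theta+i\tau)$, where $f$ corresponds to this $w$, and put $B=B^0+B^1$.

By Lemma \ref{lem:pole}(a) and Cauchy--Schwarz, $|\Psi^D|\lesssim|\vartheta|^{-1/2}$ when $r$ is bounded below. By interior elliptic estimates, every derivative of $\Psi$ is therefore $O(e^{C\rho\cosh u'})$ on compact subsets of $\{0<r\le5\rho\}$. Also $\partial_\phi\Psi=-\partial_\theta\Psi$. Lemma \ref{lem:cluster} and Cauchy's estimates now give $C_1=C_1(N,\rho)$ such that, for each derivative $\partial$ of any order in $(\lambda,\phi)$,
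\begin{equation}\label{B1}
|\partial B^1|\lesssim e^{C_1(q(u)+q(u'))},\qquad |\partial(e^{-i\lambda r}w)|\lesssim(1+r)^{-1/2}e^{C_1q(u')}.
\end{equation}

\subsection{The distorted plane waves}
Fix $0<\eta\le1/2$ and $\rho\ge1$. Let $M=M(N,\rho,\eta)$ be much larger than $\rho$, $R_1$ and $C_1$; it will be chosen in Lemma \ref{lem:v}. We call the configuration \emph{$\rho$-clustered} if there are at most $N$ centres $b_j$, no three collinear, such that $|b_j-b_k|\ge M$ for $j\ne k$ and every pole is within distance $\rho$ of a centre. We assume this for the rest of the section. Constants depend only on $N,\rho,\eta$ unless stated otherwise.

A subscript $j$ marks the objects above for the cluster at $b_j$, translated to $b_j$. Put
\[
\A'=\sum_jA_j=\A-\nabla\sum_j\psi_j,\qquad \tilde\A=\sum_j\beta_j\nabla\arg(x-b_j),\qquad \bar\chi=\sum_j\chi_j.
\]
The function $p_j(x,v)=\exp(-i\beta_j\Arg\frac{x-b_j}v)$ jumps across $b_j-\R_+v$. Elsewhere it removes the $j$th term of $\tilde\A$ by a change of gauge. Define
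\begin{gather*}
P(x,\omega)=\prod_jp_j(x,-\omega),\qquad P_k(x)=\prod_{j\ne k}p_j(x,b_k-b_j),\\
\kappa_k(\omega)=\prod_{l\ne k}p_l(b_k,-\omega),\qquad \kappa_{jk}=\prod_{l\ne j,k}p_l(b_k,b_j-b_l).
\end{gather*}
We discard the finitely many $\omega$ parallel to some $b_j-b_k$. The \emph{geometric wave} is $G=P(x,\omega)e^{ix\cdot\xi}$.

A \emph{path} is a sequence $\gamma=(j_1,\dots,j_n)$, $n\ge1$, whose consecutive entries are distinct. Its edges are the vectors $b_{j_{m+1}}-b_{j_m}$, of lengths $d_m$, and we put $L_\gamma=\sum d_m$. We write $\gamma\to j$ if $j_n=j$, and $\gamma k$ for $\gamma$ followed by $k\ne j_n$. Define angles $\phi_\gamma$ and densities $v_\gamma$ on $\CC$ recursively. Start from
\[
\phi_{(k)}=\phi,\qquad v_{(k)}\,d\tau=\kappa_k(\omega)e^{ib_k\cdot\xi}\,\delta_{\tau=0}.
\]
For $\gamma\to j$ put
\begin{gather*}
h_\gamma(\theta,\tau)=\int_\CC B_j(\theta,\tau;\phi_\gamma,\tau')v_\gamma(\tau')\,d\tau',\\
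\phi_{\gamma k}=\arg(b_k-b_j),\qquad v_{\gamma k}(\tau)=\kappa_{jk}\,e^{i\lambda|b_k-b_j|\cosh\tau}h_\gamma(\phi_{\gamma k},\tau).
\end{gather*}
The \emph{diffracted waves} along $\gamma\to j$ are
\[
D^0_\gamma=P_j\int_\CC\Psi^D_j(x;\phi_\gamma,\tau)v_\gamma\,d\tau,\qquad
D^1_\gamma=P_j\int_\CC w_j(x;\phi_\gamma,\tau)v_\gamma\,d\tau,\qquad D_\gamma=D^0_\gamma+D^1_\gamma.
\]
With $\chi^0_\gamma=1-\bar\chi$ and $\chi^1_\gamma=1-\bar\chi+\chi_j$, we set
\begin{equation}\label{phi}
\varphi(x,\xi)=(1-\bar\chi)G+\sum_\gamma\sum_{\iota=0,1}\chi_\gamma^\iota D^\iota_\gamma.
\end{equation}

For $n\ge2$, let $\sigma$ be the angle from the first edge of $\gamma$ to $\omega$, and write
\[
v_\gamma=\kappa_{j_1}(\omega)e^{ib_{j_1}\cdot\xi+i\lambda L_\gamma}\,\EE\,\tilde v_\gamma,\qquad \EE=e^{-Mq/8}.
\]

\begin{lemma}\label{lem:v}
If $M$ is large enough, then for $n\ge2$, $\eta\le\mu\le1-\eta$, $\frac12-\mu\le s\le\frac12-\eta$ and $l,l'\le8$,
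\[
\|\partial_\lambda^l\partial_\phi^{l'}\tilde v_\gamma\|_{(s)}\lesssim(2N)^{-n}|\sigma|^{-l'-\mu}L_\gamma^{-(s+\mu-1/2)/2}.
\]
\end{lemma}

\begin{proof}
Until the last step the constants do not depend on $M$. Put $\EE_m=e^{-(\lambda d_m-M/4)q}$. Up to a unimodular constant,
\[
\tilde v_\gamma=\EE_{n-1}V_{n-1}\EE_{n-2}\cdots V_2\EE_1v_*,\qquad v_*=\EE\,B_{j_1}(\phi_{(j_1,j_2)},\cdot\,;\phi,0).
\]
Here $V_m$ has the kernel $\EE(u)B_{j_m}\EE(u')$, evaluated at the directions of edges $m$ and $m-1$. Only $v_*$ depends on $\phi$. All the bounds below hold also for $\lambda$-derivatives of order at most $8$.

By Lemma \ref{lem:pole}(a) and \eqref{B1}, $|\partial_\phi^{l'}v_*|\le C|\sigma|^{-l'}(|\sigma|+|u|)^{-1}$. Hence
\[
\|\partial_\phi^{l'}v_*\|_{(1/2-\mu)}\le C|\sigma|^{-l'-\mu}.
\]
Next, $|\EE_m|\le Ce^{-d_mq/8}$, so each $\EE_m$ is bounded for every weight. A longest edge has $d_m\ge L_\gamma/n$. For this edge we use instead
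\[
\|\EE_mv\|_{(s)}\le Cd_m^{-(s+\mu-1/2)/2}\|v\|_{(1/2-\mu)}.
\]
By Lemma \ref{lem:pole}(b) and \eqref{B1}, $V_m$ has norm at most $C$ for $\|\cdot\|_{(s')}$ whenever $|s'|\le\frac12-\eta$. If the path turns by an angle of at least $1/N$ at $b_{j_m}$, then the kernel of $V_m$ is $O(e^{-M(q(u)+q(u'))/16})$. Its norm is then at most
\[
C\|e^{-Mq/16}\|_{(s')}\|e^{-Mq/16}\|_{(-s')}\le CM^{-1/2}.
\]

Any $N$ consecutive edges contain such a turn. Otherwise they would all make an angle less than $1$ with the first of them, and their $N+1$ vertices would be distinct. So there are at least $\lfloor(n-1)/N\rfloor$ such turns. Leibniz's rule gives the stated bound with $C^nM^{-\frac12\lfloor(n-1)/N\rfloor}$ in place of $(2N)^{-n}$. It remains to take $M^{1/2N}\ge2NC$.
\end{proof}

There are at most $N^n$ paths with $n$ entries. The case $\mu=\frac12$, $s=0$ gives
\begin{equation}\label{vsum}
\int|v_\gamma|e^{Mq/16}\,du\lesssim(2N)^{-n}|\sigma|^{-1/2}.
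\end{equation}
Hence the series in the next proof converge absolutely in $L^1_{\rm loc}$ away from the centres.

\begin{proposition}\label{prop:sol}
$\varphi(\cdot,\xi)$ is a solution for $\A'$.
\end{proposition}

\begin{proof}
Write $D_\emptyset=G$, and let $\ell_\gamma=b_j+\R_+e^{i\phi_\gamma}$ for $\gamma\to j$. Only finitely many distinct half-lines occur. We first claim that, for $\gamma$ empty or not,
\begin{equation}\label{pair}
D_\gamma+D^0_{\gamma k}=P_k\int_\CC\Psi_k(x;\phi_{\gamma k},\tau)v_{\gamma k}\,d\tau\qquad\text{near }\ell_{\gamma k}\cup\{b_k\}.
\end{equation}
For $\gamma=\emptyset$, this follows from $P=\kappa_kP_k\,p_k(x,-\omega)$, which holds near the line $b_k+\R\omega$.

Let $\gamma\to j$, $\phi'=\phi_{\gamma k}$ and $x-b_j=re^{i\theta}$, with $r>M/2$ and $\theta$ close to $\phi'$. Then $D_\gamma=P_j\int e^{i\lambda r\cosh\tau}h_\gamma(\theta,\tau)\,d\tau$. Since $\phi'\ne\phi_\gamma$, the function $e^{i\beta_j\theta}h_\gamma(\theta,\tau)$ is holomorphic in $z=\theta+i\tau$ and is $O(e^{C_1q})$ for such $\theta$. By \eqref{E} we may move $z$ from $\theta+i\CC$ to $\phi'+i\CC$, which gives
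\[
D_\gamma=P_j\,p_j(x,b_k-b_j)\int_\CC E(x-b_j;\phi',\tau)h_\gamma(\phi',\tau)\,d\tau.
\]
We have $E(x-b_j;\phi',\tau)=e^{i\lambda|b_k-b_j|\cosh\tau}E(x-b_k;\phi',\tau)$. No third centre lies on the line through $b_j$ and $b_k$, so near this line
\[
P_j\,p_j(x,b_k-b_j)=\kappa_{jk}P_k\,p_k(x,b_j-b_k).
\]
Therefore $D_\gamma=P_k\int\Psi^G_kv_{\gamma k}\,d\tau$, and \eqref{pair} follows. The neighbourhood depends only on the last two edges of $\gamma k$.

Consider a point outside the discs $\{|x-b_j|\le4\rho\}$. There $\A'=\tilde\A$ and $\varphi=G+\sum D_\gamma$. The wave $D_\gamma$ is a solution except on the half-lines $\ell_{\gamma k}$ and on $\ell_\gamma$, and on $\ell_\gamma$ only $D^0_\gamma$ is singular. For fixed $\gamma$ these half-lines are disjoint. So the terms that are singular at the given point fall into disjoint pairs \eqref{pair}. Each pair is a solution by Lemma \ref{lem:pole}(c).

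Now let $|x-b_k|<5\rho$. There
\[
\varphi=(1-\chi_k)I_k+\sum_{\gamma\to k}D^1_\gamma,\qquad I_k=G+\sum_{\gamma\not\to k}D_\gamma+\sum_{\gamma\to k}D^0_\gamma.
\]
The half-lines $\ell_{\gamma l}$ with $\gamma\to k$ miss this disc. So the same pairing shows that $I_k$ is a solution for $\tilde\A$ in the punctured disc. By \eqref{pair},
\[
I_k=P_k\sum_{\gamma\to k}\int_\CC\Psi_k(x;\phi_\gamma,\tau)v_\gamma\,d\tau
\]
near $b_k$. By \eqref{vsum}, the right side is a solution in the whole punctured disc, so the identity holds there by unique continuation. Thus
\[
\varphi=P_k\sum_{\gamma\to k}\int_\CC\big((1-\chi_k)\Psi_k+w_k\big)v_\gamma\,d\tau,
\]
which is a solution for $\A'$ by \eqref{local}.
\end{proof}

\subsection{The amplitudes and the wave operator}
For $\gamma\to j$ let $r=|x-b_j|$, and define $\amp^\iota_\gamma$ by
\[
\chi^\iota_\gamma D^\iota_\gamma=\kappa_{j_1}(\omega)\,e^{ib_{j_1}\cdot\xi+i\lambda(L_\gamma+r)}\,\amp_\gamma^\iota(x,\xi).
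\]
Call $(\gamma,\iota)$ \emph{principal} if $n=1$ and $\iota=0$, and \emph{secondary} otherwise. In the principal case Lemma \ref{lem:pole}(a) gives
\begin{equation}\label{princ}
|\partial^l_\lambda\amp^0_{(j)}|\lesssim|\arg(x-b_j)-\phi|^{-1/2}.
\end{equation}
In the secondary case let $\vartheta=\arg(x-b_j)-\phi_\gamma$ if $n\ge2$. If $n=1$, let $\vartheta=\arg(x-b_j)$ and $\sigma=\phi$. Put
\[
\tilde r=1+r,\qquad R=\tilde r+L_\gamma,\qquad Z=\tilde r|\vartheta|+\sqrt{\tilde r}.
\]

\begin{proposition}\label{prop:amp}
Let $(\gamma,\iota)$ be secondary, let $\mu,\nu\ge\eta$ with $\mu+\nu\le1$, and let $l,l'\le8$. Then
\begin{equation}\label{amp}
|\partial_\lambda^l\partial_\phi^{l'}\amp^\iota_\gamma|\lesssim(2N)^{-n}|\sigma|^{-l'}\big(|\sigma|\sqrt R\big)^{-\mu}\big(Z/\sqrt R\big)^{-\nu}.
\end{equation}
\end{proposition}

\begin{proof}
If $n=1$, the left side is $O(R^{-1/2})$ by \eqref{B1}. This suffices, because $|\sigma|\sqrt R$ and $Z/\sqrt R$ are $O(\sqrt R)$.

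Let $n\ge2$. Then $\amp^\iota_\gamma=P_j\int Y^\iota\tilde v_\gamma\,d\tau$, where $Y^0=\chi_\gamma^0\EE e^{-i\lambda r}\Psi^D_j$ and $Y^1=\chi_\gamma^1\EE e^{-i\lambda r}w_j$ do not depend on $\phi$. We claim that
\begin{equation}\label{Y}
\|\partial_\lambda^lY^\iota\|_{(-s)}\lesssim\tilde r^{-1/2}\big(|\vartheta|+\tilde r^{-1/2}\big)^{-s-1/2},\qquad|s|\le\tfrac12-\eta.
\end{equation}
For $\iota=1$ this follows from \eqref{B1}. For $\iota=0$ we may assume $r\ge1$, and we use $|\partial_\lambda^le^{-\lambda rq}|\lesssim e^{-ru^2/8}$. If $|\vartheta|\le r^{-1/2}$, Lemma \ref{lem:pole}(b) gives the bound $\|e^{-ru^2/8}\|_{(-s)}\sim r^{(s-1/2)/2}$. If $|\vartheta|>r^{-1/2}$, Lemma \ref{lem:pole}(a) gives
\[
|\partial^l_\lambda Y^0(u')|\lesssim\int\frac{e^{-ru^2/8}\,du}{|\vartheta|+|u-u'|}\lesssim\frac{r^{-1/2}}{|\vartheta|+|u'|}.
\]
Both cases yield \eqref{Y}.

Put $y=Z/\sqrt{\tilde r}\ge1$. By \eqref{Y}, Lemma \ref{lem:v} and Cauchy--Schwarz, the left side of \eqref{amp} is at most a constant times
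\[
(2N)^{-n}|\sigma|^{-l'}\big(|\sigma|\sqrt{L_\gamma}\big)^{-\mu}(L_\gamma/\tilde r)^{(1/2-s)/2}\,y^{-s-1/2}.
\]
If $L_\gamma\le\tilde r$, then $R\sim\tilde r$. Take $s=\frac12-\mu$ and use $y^{\mu-1}\le y^{-\nu}$. If $L_\gamma>\tilde r$, then $R\sim L_\gamma$. Take $s=\frac12-\eta$ and use
\[
(L_\gamma/\tilde r)^{\eta/2}y^{\eta-1}\le(L_\gamma/\tilde r)^{\nu/2}y^{-\nu}=(Z/\sqrt{L_\gamma})^{-\nu}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:W}
If $\hat f\in C_c^\infty(\{1/2<|\xi|<2\})$, then
\[
W_-f=e^{-i\sum\psi_j}\,\Phi f,\qquad \Phi f(x)=(2\pi)^{-2}\int\varphi(x,\xi)\hat f(\xi)\,d\xi.
\]
\end{proposition}

\begin{proof}
Here constants may depend on $f$ and on the configuration. Let $U(t)=\Phi e^{it\Delta}f$. We show that, for large negative $t$,
\begin{equation}\label{asym}
|U(t,x)-e^{it\Delta}f(x)|\lesssim(|t|+|x|)^{-2}.
\end{equation}
In a diffracted term, the phase $\lambda(b_{j_1}\cdot\omega+L_\gamma+r)+|t|\lambda^2$ has $\lambda$-derivative $\gtrsim|t|+|x|$. Integrate by parts twice in $\lambda$. By \eqref{princ}, and by \eqref{amp} with $\mu=\nu=\frac12$, the resulting bounds are integrable in $\omega$ and summable in $\gamma$.

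What remains has phase $x\cdot\xi+|t||\xi|^2$ and amplitude $((1-\bar\chi)P-1)\hat f$. The same integration by parts applies if $|x|\le|t|/2$, and also to the part of the integral where $x\cdot\omega\ge|x|/4$. After a smooth angular cutoff we are left with $|x|>|t|/2$ and $x\cdot\omega\le|x|/2$. There the amplitude has bounded derivatives in $\xi$, and it is $O(1/|x|)$ at the critical point $\xi=x/2t$. Stationary phase for $|x|\le8|t|$, and nonstationary phase otherwise, give \eqref{asym}.

For bounded $t$, the same argument shows that $U$ and its $t$-derivatives are $O(\langle x\rangle^{-2})$. By Proposition \ref{prop:sol} and \eqref{dom}, $U(t)\in D(\LL_{\A'})$ and $i\partial_tU=\LL_{\A'}U$. So $U(t)=e^{-it\LL_{\A'}}\Phi f$, and \eqref{asym} gives $\Phi f=\lim_{t\to-\infty}e^{it\LL_{\A'}}e^{it\Delta}f$. Finally, $\LL_\A=e^{-i\sum\psi_j}\LL_{\A'}e^{i\sum\psi_j}$, and $\sum\psi_j\to0$ at infinity.
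\end{proof}

\section{The proof of the main theorems}\label{sec:main}

The geometric and the principal terms of \eqref{phi} lead to the operators
\[
T_Gf=(2\pi)^{-2}\int e^{ix\cdot\xi}P(x,\omega)\hat f(\xi)\,d\xi,\qquad
T_{D,j}f=(2\pi)^{-2}\int e^{ib_j\cdot\xi}\Psi_j^D(x;\phi,0)\hat f(\xi)\,d\xi.
\]
These make sense at all frequencies. Dilating them amounts to dilating the centres.

\begin{proposition}\label{prop:G}
For $1<p<\infty$, the operators $T_G$, $T_{D,j}$ and the Fourier multipliers $\kappa_j(D)$ have $L^p$ norms at most $C(N,p)$.
\end{proposition}

Fix a real $\zeta\in C_c^\infty((1/2,2))$ with $\sum_{k\in\Z}\zeta(2^{-k}t)^3=1$ for $t>0$. For a secondary pair $(\gamma,\iota)$ put
\[
K(x,y)=(2\pi)^{-2}\int e^{i|\xi|(L_\gamma+r)-i(y-b_{j_1})\cdot\xi}\,\amp^\iota_\gamma(x,\xi)\zeta(|\xi|)\,d\xi.
\]
We use three systems of coordinates, each of which preserves Lebesgue measure. Let $(x',x'')=(r,r\vartheta)$. Let $(y_1',y_1'')$ be Cartesian coordinates of $y$, with origin $b_{j_1}$ and first axis in the direction $\sigma=0$. In the same frame, let $(y_2',y_2'')=(|y|,|y|\Arg y)$.

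\begin{proposition}\label{prop:D}
We can write $K=K_1+K_2$ so that, for $m=1,2$ and every $\nu\in[\eta,1-\eta]$,
\[
|K_m(x,y)|\le C(N,\rho,\eta)(2N)^{-n}\langle L_\gamma+x'-y_m'\rangle^{-2}\,|x''|^{-\nu}|y_m''|^{\nu-1}.
\]
\end{proposition}

These two propositions are proved in the next two sections.

\subsection{The proof of Theorem \ref{thm:W}}
By \cite{CF}, $W_\pm$ exist and their range is the absolutely continuous subspace of $\LL_\A$. Let $g$ be bounded with compact support, and apply Lemma \ref{lem:cluster} to one large cluster containing all the poles and the support of $g$. It shows that $\langle(\LL_\A-z)^{-1}g,g\rangle$ stays bounded as $z$ approaches $[1/4,4]$. By scaling, the spectrum in $(0,\infty)$ is purely absolutely continuous. Zero is not an eigenvalue, since $|\nabla|v||\le|\nabla_\A v|$. Hence $W_\pm$ are unitary.

Complex conjugation turns $W_+$ into the operator $W_-$ for $-\A$. By duality it therefore suffices to bound $W_-$ when $|\alpha_l|\le1$. Fix $p$, and let $\eta=\frac12\min\{1/p,1/p'\}$.

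The diamagnetic inequality \cite{MOR} gives
\begin{equation}\label{heat}
|e^{-t\LL_\A}(x,y)|\le(4\pi t)^{-1}e^{-|x-y|^2/4t}.
\end{equation}
So $\LL_\A$ satisfies the Mikhlin--H\"ormander multiplier theorem \cite{DOS}, and hence the Littlewood--Paley inequalities, with constants independent of $\A$. Let $\hat f\in C_c^\infty(\R^2\setminus\{0\})$, $\zeta_k=\zeta(2^{-k}|D|)$ and $f_k=\zeta_kf$. Since $W_-f=\sum_k\zeta(2^{-k}\sqrt{\LL_\A})W_-\zeta_kf_k$, it is enough to prove
\begin{equation}\label{sq}
\Big\|\Big(\sum_k|W_-\zeta_kf_k|^2\Big)^{1/2}\Big\|_{L^p}\le C(N,p)\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_{L^p}.
\end{equation}

\emph{Choice of the clusters.} Put $\rho_0=1$ and $\rho_{m+1}=\rho_m+M(N,\rho_m+1,\eta)+2$. Given $k$, dilate the configuration by $2^k$, and at stage $0$ declare every pole a centre. If at stage $m$ two centres are closer than $\rho_{m+1}-\rho_m$, remove one from the list of centres and go to stage $m+1$. At stage $m$ every pole is within $\rho_m$ of a centre. The process stops at some $m<N$.

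The set of surviving poles determines $m$. It also determines the clusters, since each pole belongs to its nearest centre. This divides the integers $k$ into at most $2^N$ classes, and we may restrict \eqref{sq} to one class. Only finitely many $f_k$ are nonzero. So we can move the centres slightly, independently of $k$, until no three are collinear and each relevant dilate is $(\rho_m+1)$-clustered. All constants now depend only on $N$ and $p$.

\emph{Summation.} Apply Proposition \ref{prop:W} to each dilate and scale back. We obtain
\[
|W_-\zeta_kf_k|\le|T_G\zeta_kf_k|+\sum_j|T_{D,j}\kappa_j(D)\zeta_kf_k|+\sum_{(\gamma,\iota)\text{ secondary}}|T^k_{\gamma,\iota}\kappa_{j_1}(D)f_k|.
\]
Here $T^k_{\gamma,\iota}$ has the kernel $2^{2k}K(2^kx,2^ky)$, with $K$ formed for the $k$th dilate. The operators $T_G$, $T_{D,j}$ and $\kappa_j(D)$ do not depend on $k$. By Proposition \ref{prop:G} and the Marcinkiewicz--Zygmund theorem they are bounded on $L^p(\ell^2)$. This settles the first two terms.

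In the original variables, $L_\gamma$ and the three coordinate systems are also independent of $k$. Proposition \ref{prop:D} with $\nu=\frac1p\pm\eta$ bounds the kernel of $T^k_{\gamma,\iota}$ by
\[
C(2N)^{-n}\sum_{m=1,2}2^k\big\langle2^k(L_\gamma+x'-y_m')\big\rangle^{-2}H(x'',y_m''),
\]
where
\[
H(s,t)=\min_\pm|s|^{-\frac1p\mp\eta}|t|^{\frac1p\pm\eta-1}.
\]
The integral in $y_m'$ is dominated by the Hardy--Littlewood maximal function in that variable, evaluated at $L_\gamma+x'$. The kernel $H$ is homogeneous of degree $-1$, and $\int H(1,t)|t|^{-1/p}dt<\infty$. So it defines a positive bounded operator on $L^p(\R)$. By the inequalities of Minkowski and Fefferman--Stein, the family $(T^k_{\gamma,\iota})_k$ has norm $O((2N)^{-n})$ on $L^p(\ell^2)$. Summing over $\gamma$ proves \eqref{sq}.\qed

\subsection{The proof of Theorem \ref{thm:BR}}
We may assume that $\alpha_l\in(0,1)$. For $1<p<\infty$, the operator $W_-$ is also bounded on $L^{p,\infty}$, by real interpolation. In this range (i) and (ii) therefore follow from Theorem \ref{thm:W} and the Euclidean theorems \cite{CS,Fe,Se} recalled in the introduction.

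Let $p=1$. We use the following case of the main theorems of \cite{COSY}. Suppose that a self-adjoint operator $L\ge0$ on $L^2(\R^2)$ has finite propagation speed, and that
\begin{equation}\label{ST}
\|m(\sqrt L)\|_{L^1\to L^2}\le C\lambda\|m(\lambda\,\cdot)\|_{L^2}\qquad\text{whenever }\operatorname{supp}m\subset[0,\lambda].
\end{equation}
Then $S_\lambda^\delta(L)$ is bounded on $L^1$ for $\delta>1/2$, and of weak type $(1,1)$ for $\delta=1/2$. The bounds depend only on $\delta$ and the constants in the hypotheses.

For $\LL_\A$, propagation with speed at most one follows from \eqref{heat}; see \cite{Si}. To obtain \eqref{ST}, write $m(\sqrt{\LL_\A})=\big(m(\sqrt{\LL_\A})e^{\LL_\A/\lambda^2}\big)e^{-\LL_\A/\lambda^2}$. The second factor maps $L^1$ to $L^{6/5}$ with norm $O(\lambda^{1/3})$, by \eqref{heat}. The first maps $L^{6/5}$ to $L^2$ with norm $O(\lambda^{2/3}\|m(\lambda\,\cdot)\|_{L^2})$, by Theorem \ref{thm:W} and the Stein--Tomas theorem. This proves the positive statements for $p=1$.

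For the negative statement, translate all the poles together to infinity. The translated operators converge to $-\Delta$ on the core $C_c^\infty(\R^2)$, hence in the strong resolvent sense. So for $\delta>0$,
\[
\|S^\delta_\lambda(-\Delta)\|_{L^1\to L^1}\le\|S_\lambda^\delta(\LL_\A)\|_{L^1\to L^1},
\]
and the left side is infinite when $\delta\le1/2$. The case $\delta=0$ is excluded by interpolation with $L^2$. The case $p=\infty$ follows by duality.

For (iii), consider Stein's square function
\[
\mathcal G^{\delta'}f=\Big(\int_0^\infty|(S_\lambda^{\delta'}-S_\lambda^{\delta'+1})f|^2\,\frac{d\lambda}\lambda\Big)^{1/2}.
\]
For $-\Delta$ it is bounded on $L^p$ when $2\le p<\infty$ and $\delta'>\delta_c(p)-\frac12$ \cite{Ca}. The same then holds for $\LL_\A$, since $W_-$ is bounded on Hilbert-space-valued $L^p$. If $\delta>\delta'+\frac12$, the identity
\[
s(1-s)_+^\delta=c\int_0^1(1-t)^{\delta-\delta'-1}t^{\delta'+1}\,\frac st\Big(1-\frac st\Big)_+^{\delta'}dt
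\]
and Cauchy--Schwarz give $\sup_\lambda|(S^\delta_\lambda-S_\lambda^{\delta+1})f|\lesssim\mathcal G^{\delta'}f$. This classical argument of Stein reduces (iii) to large $\delta$. In that case it is a standard consequence of \eqref{heat} that the kernel of $S_\lambda^\delta(\LL_\A)$ is $O(\lambda^2\langle\lambda(x-y)\rangle^{-3})$, and the Hardy--Littlewood theorem applies.\qed

\section{The proof of Proposition \ref{prop:G}}\label{sec:G}

Let $\beta=\sum\beta_j$ and $\theta_j=\arg(x-b_j)$. For almost every $x$,
\[
(\partial_\phi-i\beta)P(x,e^{i\phi})=\sum_jc_j(x)\,\delta(\phi-\theta_j),\qquad|c_j|\le2.
\]
Let $\varrho$ be smooth and $2\pi$-periodic, equal to $\frac12e^{i\beta t}$ near $t=0$ and to $0$ near $t=\pi$. Then
\[
P(x,e^{i\phi})=\sum_jc_j(x)\varrho(\phi-\theta_j)\sgn\sin(\phi-\theta_j)+P_*(x,\phi),
\]
where $P_*$ is smooth in $\phi$, uniformly in $x$. Expand $\varrho$ and $P_*$ in Fourier series. The coefficients decay rapidly, uniformly in $x$, and the multiplier $e^{im\phi}$ has $L^p$ norm $O(\langle m\rangle^2)$. After a translation, it remains to bound the operator with symbol $\sgn(x^\perp\cdot\xi)$, namely
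\[
\frac1{\pi i}\,{\rm p.v.}\int_\R f\big((1+it)x\big)\frac{dt}t.
\]
The part $|t|\ge t_0>0$ has norm at most $\int_{|t|\ge t_0}(1+t^2)^{-1/p}|t|^{-1}dt<\infty$. The map $f\mapsto\tilde f(z)=e^{2\Re z/p}f(e^z)$ is an isometry onto $L^p(\C/2\pi i\Z)$. It turns the other part into a constant times
\[
{\rm p.v.}\int_{|t|\le t_0}(1+t^2)^{-1/p}\tilde f\big(z+\log(1+it)\big)\frac{dt}t.
\]
The weight is $1+O(t^2)$, and the curve $\log(1+it)=it+t^2/2+\cdots$ has nonzero curvature at $0$. The local Hilbert transform along such a curve is bounded on $L^p$ for $1<p<\infty$ \cite{SW}. This proves the bound for $T_G$. The same decomposition, with the $j$th factor omitted and $x=b_j$ frozen, reduces $\kappa_j(D)$ to Hilbert transforms in fixed directions.

For $T_{D,j}$ we take $b_j=0$ and now write $\beta=\beta_j$. By the bound for $T_G$ with one centre, we may replace $\Psi^D$ by $\Psi$. Let $\nu_m=|m+\beta|$. Expand $(1-e^{i\vartheta-\tau})^{-1}$ in a geometric series on each half of $\CC$. The $m$th Fourier coefficient of $\Psi(x;\phi,0)$ in $\vartheta$ is then
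\[
\frac{(-1)^m}\pi\Big(\int_0^\pi e^{-i\lambda r\cos t}\cos(\nu_mt)\,dt-\sin(\pi\nu_m)\int_{\CC\cap\{u>0\}}e^{i\lambda r\cosh\tau-\nu_m\tau}d\tau\Big).
\]
By Schl\"afli's formula \cite{Wa}, this equals $(-1)^me^{-i\pi\nu_m/2}J_{\nu_m}(\lambda r)$. So our operator acts on the $m$th angular mode as $e^{i\pi(|m|-\nu_m)/2}\mathcal H_{\nu_m}\mathcal H_{|m|}$, where $\mathcal H_\nu$ is the Hankel transform. This is the one-pole wave operator. By \cite{DGZ}, it is bounded on $L^p$, $1<p<\infty$, locally uniformly in $\beta$.

We recall the reason. Under the radial Mellin transform on the line $\Re z=2/p$, this operator is multiplication by
\[
e^{i\pi(|m|-\nu_m)/2}\,\frac{\Gamma(\frac{\nu_m+z}2)\,\Gamma(\frac{|m|+2-z}2)}{\Gamma(\frac{|m|+z}2)\,\Gamma(\frac{\nu_m+2-z}2)}.
\]
By Stirling's formula, this is a symbol of order zero in $(m,\Im z)$ on each half-plane $\pm m>N$, and in $\Im z$ for each remaining $m$, uniformly in $|\beta|\le N$. So the Marcinkiewicz multiplier theorem applies.\qed

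\section{The proof of Proposition \ref{prop:D}}\label{sec:D}

Fix $x$ and put $t=L_\gamma+r=R-1$. We work in the Cartesian frame $(y_1',y_1'')$, so that $b_{j_1}=0$ and $\sigma=\phi$. We omit the factor $(2N)^{-n}$.

We use a variant of the angular decomposition of Seeger--Sogge--Stein \cite{SSS}. Let $e$ be a unit vector and $h\lesssim R^{-1/2}$. Suppose that $c(\xi)$ is supported where $|\xi|\sim1$ and $|\omega-e|\le\min\{Ch,1\}$, and that $|\partial_\lambda^l(h\partial_\phi)^{l'}c|\le1$ for $l,l'\le8$. Then
\begin{equation}\label{sector}
\Big|\int e^{it|\xi|-iy\cdot\xi}c(\xi)\,d\xi\Big|\lesssim h\big(1+|t-y\cdot e|+h|y\cdot e^\perp|\big)^{-8}.
\end{equation}
Indeed, after the substitution $\xi=\xi_1e+h\xi_2e^\perp$, the function $e^{it(|\xi|-\xi_1)}c$ has bounded support and bounded derivatives, because $th^2\lesssim1$.

Take a smooth partition of unity on $\{\sigma\ne0\}$, adapted to short arcs of two kinds. Arcs of the first kind are given by $|\sigma|\sim h$, with dyadic $h\ll R^{-1/2}$. Arcs of the second kind have length $\sim R^{-1/2}$ and equally spaced centres $e_m$, $1\le|m|\lesssim\sqrt R$; on the $m$th one, $|\sigma|\sim|m|R^{-1/2}$. Let $K_1$ and $K_2$ be the respective contributions. They do not depend on $\nu$.

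\emph{The estimate of $K_1$.} Use \eqref{amp} with $\mu=\min\{\nu,1-\nu\}$. Since $h\sqrt R\le1$ and $\mu\le\nu$, the amplitude has size $O((hZ)^{-\nu})$. By \eqref{sector} with $e=(1,0)$,
\[
|K_1|\lesssim Z^{-\nu}\langle t-y_1'\rangle^{-2}\sum_hh^{1-\nu}\langle hy_1''\rangle^{-2}\lesssim Z^{-\nu}\langle t-y_1'\rangle^{-2}|y_1''|^{\nu-1}.
\]

\emph{The estimate of $K_2$.} Use \eqref{amp} with $\mu=1-\nu$, and \eqref{sector} with $h=R^{-1/2}$. This gives
\[
|K_2|\lesssim Z^{-\nu}\sum_m\big(|m|\sqrt R\big)^{\nu-1}\Theta_m^{-8},\qquad \Theta_m=1+|t-y\cdot e_m|+R^{-1/2}|y\cdot e_m^\perp|.
\]
We have $|y-te_m|\le\sqrt R\,\Theta_m$, and we claim that
\[
\langle t-|y|\rangle\lesssim\Theta_m^2,\qquad |y||\Arg y|\lesssim|m|\sqrt R\,\Theta_m,\qquad\sum_m\Theta_m^{-3}\lesssim1.
\]
All three are clear if $t\le1$, so let $t>1$. The first follows from $\big||y|^2-t^2\big|\lesssim R\,\Theta_m^2$. The second follows from
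\[
|y||\Arg y|\le\pi|y-(t,0)|\lesssim|y-te_m|+|m|\sqrt R.
\]
The third holds because the points $te_m$ are $\gtrsim\sqrt R$ apart. Writing $\Theta_m^{-8}=\Theta_m^{-4}\Theta_m^{-1}\Theta_m^{-3}$, we conclude that
\[
|K_2|\lesssim Z^{-\nu}\langle t-y_2'\rangle^{-2}|y_2''|^{\nu-1}.
\]
Since $Z\ge|x''|$, the proposition follows.\qed

\section{The proof of Theorem \ref{thm:N}}\label{sec:N}

We use many poles to build a waveguide that opens into a half-plane. The idea that two ends of different dimensions obstruct summability comes from \cite{CHSY}.

By duality we may take $p<2$. Suppose that the supremum is finite. By scaling, the bound is then uniform in $\lambda$ as well. Let $z=2+i/R$ with $R$ large. The identity
\[
(s-z)^{-1}=(\delta+1)\int_0^\infty(t-s)_+^\delta(t-z)^{-\delta-2}\,dt
\]
gives, for all potentials \eqref{LA},
\begin{equation}\label{res}
\|(\LL_\A-z)^{-1}\|_{L^p\to L^p}\le CR^{1+\delta}.
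\end{equation}

\emph{Step 1: passage to a domain.} Let $U=\{x_1<0\}\cup\{0<x_2<\pi\}$, and let $-\Delta_U$ be its Dirichlet Laplacian. Tile $[-n\pi,n\pi]^2\setminus U$ by squares of side $\pi/n$. Let $\A_n$ have a pole of flux $1/2$ at the centre of each square. On each square $Q$,
\begin{equation}\label{poinc}
\int_Q|\nabla_{\A_n}v|^2\ge cn^2\int_Q|v|^2.
\end{equation}
Indeed, the other poles can be gauged away on $Q$, and the Neumann form on a unit square with one half-flux pole has compact resolvent and trivial kernel.

As $U$ is simply connected, $\A_n=\nabla\psi_n$ on $U$. For $f\in L^2(U)\cap L^p(U)$, put $v_n=(\LL_{\A_n}-z)^{-1}(e^{-i\psi_n}f)$. Then $e^{i\psi_n}v_n$ is bounded in $H^1(U)$, and $|v_n|$ is bounded in $H^1(\R^2)$. By \eqref{poinc}, $v_n\to0$ in $L^2_{\rm loc}(\R^2\setminus U)$. So every weak limit of $e^{i\psi_n}v_n$ lies in $H^1_0(U)$, and therefore equals $(-\Delta_U-z)^{-1}f$. Thus \eqref{res} holds for $-\Delta_U$.

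\emph{Step 2: a test function.} Let $k=\sqrt{z-1}$, so that $0<\Im k\lesssim1/R$. Choose $\varrho\in C_c^\infty((1,2))$ with $\int\varrho=1$, and put
\[
f=R^{-1}\varrho(x_1/R)e^{-ikx_1}\sin x_2\quad\text{on }U,\qquad v=(-\Delta_U-z)^{-1}f.
\]
Then $\|f\|_{L^p}\lesssim R^{1/p-1}$. The trace $h=v(0,\cdot)$ lies in $H^{1/2}(\R)$ and is supported in $[0,\pi]$. Let $h_m$ be its sine coefficients. For $0<x_1<R$, the first sine coefficient of $v$ is $\frac i{2k}e^{-ikx_1}+ce^{ikx_1}$, and the others are $h_me^{-x_1\sqrt{m^2-z}}$. Matching $\partial_1v$ at $x_1=0$ gives
\[
\sqrt{-\partial^2-z}\;h+\sum_{m\ge1}\sqrt{m^2-z}\;h_m\sin mx_2=\sin x_2\qquad\text{on }(0,\pi),
\]
where the square roots have positive real part.

Testing against a fixed bump function shows that $\|h\|_{L^2}\gtrsim1$. Testing against $h$ and taking real parts then gives $\|h\|_{H^{1/2}}\lesssim\|h\|_{L^2}$. So, along a sequence $R\to\infty$, $h/\|h\|_{L^2}$ converges in $L^2$ to some $h_\infty\ne0$. The Fourier transform of $h_\infty$ is entire, so it vanishes on no interval.

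For $x_1<0$, the Poisson formula reads
\[
v(x)=\frac{i\sqrt z\,|x_1|}2\int\frac{H_1^{(1)}(\sqrt z\,|x-(0,s)|)}{|x-(0,s)|}\,h(s)\,ds.
\]
For $x=re^{i\theta}$ with $R/2\le r\le R$, the asymptotics of $H_1^{(1)}$ give
\[
|v(x)|\ge cR^{-1/2}|\cos\theta|\,|\hat h(\sqrt2\sin\theta)|-CR^{-3/2}\|h\|_{L^2}.
\]
Hence $\|v\|_{L^p}\gtrsim R^{2/p-1/2}$ along our sequence. But Step 1 gives $\|v\|_{L^p}\lesssim R^{\delta+1/p}$. So $\delta\ge1/p-1/2$, a contradiction.\qed

\section{Appendix: The proofs of technical lemmas}

\begin{proof}[{\bf The proof of Lemma \ref{lem:pole}}]
Let $\epsilon=\dist(\beta,\Z)$. For $|\Im z|\ge1$ we have $|F(z)|\lesssim\epsilon e^{-\epsilon|\Im z|}$. Hence $|F(z)|\lesssim1/\dist(z,2\pi\Z)$ on $\C$. Let $z=\vartheta+i\tau-i\tau'$ and $d=u-u'$. Since $\Im z=d$ and $|\Re z-\vartheta|\le|d|$, we have $\dist(z,2\pi\Z)\gtrsim|\vartheta|+|d|$. Cauchy's estimates give (a).

Let $c=-i\pi^{-1}\sin\pi\beta$ be the residue of $F$ at $0$. For $|d|\le1$, we have $F(z)=c/z+O(1)$ and $z=i\dot\tau(u)d+O(|\vartheta|+d^2)$. Thus, for all $d$,
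\[
F(z)=\frac c{i\dot\tau(u)}\,\frac{{\bf 1}_{|\vartheta|<|d|\le1}}d+O\Big(\frac{|\vartheta|}{\vartheta^2+d^2}+{\bf 1}_{|d|\le1}+\epsilon e^{-\epsilon|d|}\Big).
\]
The main term is a truncated Hilbert transform, and the error is controlled by the maximal function. Since $|u|^{2s}$ is an $A_2$ weight for $|s|<1/2$, (b) follows.

For (c), write
\[
e^{i\beta\vartheta}\Psi^D=\frac1i\int_{\vartheta+i\CC}e^{i\lambda r\cos(\vartheta-z)}F(z-i\tau')\,dz.
\]
For $\vartheta$ near $\vartheta_0\notin2\pi\Z$, the contour can be frozen at $\vartheta_0+i\CC$. The integral is then a superposition of plane waves and solves the Helmholtz equation. Freezing the contour at a small $\vartheta_0>0$, and at $-\vartheta_0$, continues this function across $\vartheta=0$ from either side. By the residue theorem, the first continuation minus the second is $2\pi cE=-2i\sin(\pi\beta)E$. On the other hand, $e^{i\beta\vartheta}\Psi^G=e^{\pm i\pi\beta}E$ for small $\pm\vartheta>0$. The two jumps cancel.
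\end{proof}

\begin{proof}[{\bf The proof of Lemma \ref{lem:cluster}}]
Let $R_0=5\rho$ and $\mathbb D=\{r<R_0\}$. Write $H_\nu=H^{(1)}_\nu$, and put
\[
\Lambda_m(\lambda)=\lambda H'_{m+\beta}(\lambda R_0)/H_{m+\beta}(\lambda R_0).
\]
We use the following classical facts \cite{Wa}. First, $H_{-\nu}=e^{i\pi\nu}H_\nu$. Second, on $(0,\infty)$ the modulus $|H_\nu|$ is positive and decreasing, and $\Im(\overline{H_\nu}H_\nu')>0$. Third, $H_\nu(z)=\frac{\Gamma(\nu)}{\pi i}(2/z)^\nu(1+o(1))$ as $\nu\to+\infty$, locally uniformly in $\Re z>0$.

It follows that $\Re\Lambda_m\le0<\Im\Lambda_m$ for $\lambda>0$. Moreover, in a fixed complex neighbourhood of $[1/2,2]$,
\begin{equation}\label{hank}
|\Lambda_m|\le C\langle m\rangle,\qquad\frac1{|H_{m+\beta}(\lambda R_0)|}\le\frac{C^{|m|+1}}{|m|!},\qquad\Big|\frac{H_{m+\beta}(\lambda r)}{H_{m+\beta}(\lambda R_0)}\Big|\le C,
\end{equation}
the last bound holding locally uniformly in $r\ge R_0$.

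Let $V$ be the space of $v\in L^2(\mathbb D)$ with $\nabla_Av\in L^2$ off the poles. Let $v_m$ be the Fourier coefficients of $v$ on $\partial\mathbb D$, and define
\[
Q_\lambda(v,v')=\int_{\mathbb D}\big(\nabla_Av\cdot\overline{\nabla_Av'}-\lambda^2v\overline{v'}\big)-2\pi R_0\sum_m\Lambda_mv_m\overline{v_m'}.
\]
For $\lambda\in[1/2,2]$ we have
\begin{equation}\label{gard}
\Re Q_\lambda(v,v)\ge\|v\|_V^2-5\|v\|_{L^2}^2.
\end{equation}

We claim that $\|v\|_V\le C(N,\rho)\|Q_\lambda v\|_{V^*}$ for these $\lambda$. If not, there are clusters, numbers $\lambda_n$, and functions $v^n$ of norm one with $\|Q_{\lambda_n}v^n\|\to0$. We may assume that the $\lambda_n$, the poles and the fluxes converge; poles are allowed to collide. The functions $|v^n|$ are bounded in $H^1(\mathbb D)\subset L^4(\mathbb D)$, and the $v^n$ are bounded in $H^1$ away from the limiting poles. So a subsequence converges in $L^2(\mathbb D)$, and its limit $v$ is nonzero by \eqref{gard}.

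This limit is a solution for the limiting potential, and its Fourier coefficients satisfy $\partial_rv_m=\Lambda_mv_m$ at $r=R_0$. Since $\Im Q_{\lambda_n}(v^n,v^n)\to0$ and $\Im\Lambda_m>0$, every $v_m$ vanishes there. So $v$ has zero Cauchy data, and $v=0$ by unique continuation. This contradiction proves the claim.

The same compactness shows that $V$ embeds compactly in $L^2$. By \eqref{gard}, $Q_\lambda$ has index zero, and hence it is invertible. By \eqref{hank} and a Neumann series, $Q_\lambda^{-1}$ is holomorphic and uniformly bounded in a neighbourhood $\Omega$ of $[1/2,2]$ that depends only on $N$ and $\rho$.

Put $w=Q_\lambda^{-1}g$, and extend it to $r\ge R_0$ by
\[
w=\sum_mc_mH_{m+\beta}(\lambda r)e^{im\theta},\qquad c_m=w_m/H_{m+\beta}(\lambda R_0).
\]
This solves the equation. Sommerfeld's formula $H_\nu(t)=\frac{e^{-i\pi\nu/2}}{\pi i}\int_\CC e^{it\cosh\tau-\nu\tau}d\tau$ gives the stated representation, with
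\[
f(z)=\frac1{\pi i}\sum_mc_me^{i(m+\beta)(z-\pi/2)}.
\]
By \eqref{hank}, $|f(z)|\le C\|g\|_\infty e^{C_2\cosh\Im z}$. We take $R_1=8C_2+R_0$, which also justifies the exchange of sum and integral.

By \eqref{hank} again, the $L^2$ norm of $w$ on $\{r\le R_1+1\}$ is $O(\|g\|_\infty)$. Kato's inequality gives $-\Delta|w|\le|\lambda|^2|w|+|g|$ off the poles. It holds across them too, because $|w|\in H^1_{\rm loc}$ and points have zero capacity. Local boundedness of subsolutions yields $|w|\le C\|g\|_\infty$ for $r\le R_1$. Finally, if $\Im\lambda>0$, then $w$ decays exponentially, so $w\in D(\LL_A)$ by \eqref{dom}.
\end{proof}

\end{document}
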